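\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\RRx{\RR\langle x\rangle}
\def\gtupn{(\RR^{n\times n}_{sym})^g}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cW{\mathcal W}
\def\sm{\sigma^{min}_-}

\begin{document}

\title[Hessians with one negative square]{A short proof of the
classification of noncommutative polynomials whose Hessian has one
negative square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p=\sum c_ww$ be a real symmetric polynomial in $g$ noncommuting
symmetric variables. Dym, Greene, Helton and McCullough determined all
$p$ for which the Hessian $p''(x)[h]$ is a sum of squares minus at most
one square. We give a short, self-contained proof of their theorem. One
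word of maximal length in $p$ singles out a hyperplane on which the
Hankel matrix $[c_{a^Tb}]$ is positive semidefinite, and the
classification is read off from the zeros on the diagonal. The converse
is an explicit identity.

We also give a direct proof of their theorem on the relaxed Hessian. It
shows that the lower bound imposed there on the size of the matrices can
be dropped when $g\ge2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this note is the classification in \cite{DGHM} of the
noncommutative ({\bf nc}) polynomials whose Hessian has negative
signature at most one. Subsection \ref{sec:setting} fixes notation and
subsection \ref{sec:prior} describes the known proof. The theorems are
stated in subsection \ref{sec:main}. Subsection \ref{sec:hankel}
introduces the bilinear form on which the new proof rests and identifies
the ideas that come from earlier work. The classification is proved in
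Sections \ref{sec:ident} and \ref{sec:class}, using only elementary
linear algebra. Section \ref{sec:relax}, on the relaxed Hessian, is not
needed for it.

\subsection{The setting}
\label{sec:setting}

\subsubsection{Polynomials}
Let $\RRx$ be the free real algebra on $x=(x_1,\dots,x_g)$. The length of
a word $w$ is $|w|$, and $w^T$ is $w$ read backwards; this
{\bf involution} is extended linearly. Throughout,
$$
p=\sum_w c_w\,w
$$
is a {\bf symmetric} polynomial of degree $d$, so that $c_{w^T}=c_w$. The
homogeneous part of degree $k$ of a polynomial $a$ is written $a_k$, and
$0$ counts as homogeneous of every degree. A homogeneous quadratic
$q=\sum q_{ik}x_ix_k$ has the $g\times g$ coefficient matrix
$Q(q)=[q_{ik}]$. Polynomials are evaluated at tuples $X\in\gtupn$ of real
symmetric $n\times n$ matrices.

\subsubsection{Derivatives}
Let $h=(h_1,\dots,h_g)$ be further noncommuting symmetric variables. The
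derivative $p'$ and the {\bf Hessian} $p''$ are defined by
$$
p(x+th)=p(x)+t\,p'(x)[h]+\tfrac12t^2\,p''(x)[h]+\cdots .
$$
Thus $\frac12p''$ arises by replacing two letters of each word of $p$, in
all possible ways, by the corresponding letters $h_j$:
\begin{equation}
\label{eq:hess}
\tfrac12\,p''(x)[h]=\sum_{a,m,b}\ \sum_{i,j}
c_{a^Tx_imx_jb}\;a^Th_i\,m\,h_jb ,
\end{equation}
where $a,m,b$ run over all words in $x$, including the empty one.

\subsubsection{The signature of the Hessian}
The {\bf negative signature} $\sm(p'')$ is the least $\sigma_-$ that
occurs in a sum and difference of squares
\begin{equation}
\label{eq:sds}
p''=\sum_{k=1}^{\sigma_+}(f_k^+)^Tf_k^+
-\sum_{\ell=1}^{\sigma_-}(f_\ell^-)^Tf_\ell^- ,
\end{equation}
where the $f$'s are polynomials in $(x,h)$ that are homogeneous of degree
one in $h$. This homogeneity is tacit in \cite{DGHM} and explicit in
\cite{DHM11}. It cannot be omitted, since every symmetric polynomial $r$
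equals $(1+r/4)^2-(1-r/4)^2$.

\subsection{Previous results}
\label{sec:prior}
Helton and McCullough \cite{HM04} showed that matrix convex polynomials
have degree at most two. Dym, Helton and McCullough \cite{DHM07}
generalized this to $d\le2\sm(p'')+2$. They wrote $p''$ in terms of a
polynomial ``middle matrix'' $Z(x)$ and proved that $Z(x)$ is
polynomially congruent to $Z(0)$. Hessians with few negative squares were
also studied in Greene's thesis \cite{Gr06}.

The classification in \cite{DGHM} starts from this congruence, the degree
bound, and an estimate from \cite{DHM07} for the rank of a corner of
$Z(0)$. It then treats degrees four and three separately, by means of
block congruences, a calculus of Kronecker products and structured
transposes, and a factorization lemma of Berkovich. The theorem on the
relaxed Hessian requires a second congruence and the CHSY Lemma
\cite{CHSY}. The congruence of \cite{DHM07} remains a basic tool in the
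sequels \cite{DHM11,DHM15}, and we know of no other proof of either
theorem. None of these results is used below.

\subsection{Main Results}
\label{sec:main}

\subsubsection{At most one negative square}
The following is \cite[Theorem 1.3]{DGHM}.

\begin{theorem}
\label{thm:main}
A symmetric nc polynomial $p$ satisfies $\sm(p'')\le1$ if and only if
\begin{equation}
\label{eq:form}
p=p_0+p_1+p_2+\varphi q+q^T\varphi+\varphi f_0\varphi ,
\end{equation}
where $\varphi=\sum u_jx_j$ for a unit vector $u\in\RR^g$, the
polynomials $q$ and $f_0$ are homogeneous of degree two, and
\begin{equation}
\label{eq:E}
E=\begin{bmatrix}PQ(p_2)P&PQ(q)^T\\ Q(q)P&Q(f_0)\end{bmatrix}\succeq0,
\qquad P=I_g-uu^T .
\end{equation}
If moreover $d=3$, then $f_0=0$ and $q=f_1\varphi$ with $f_1$ homogeneous
of degree one.

Furthermore, $\sm(p'')=0$ if and only if $d\le2$ and $p_2(X)\succeq0$ for
all $n$ and all $X\in\gtupn$.
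\end{theorem}

\begin{proof}
See subsection \ref{sec:pfmain}.
\end{proof}

\subsubsection{The relaxed Hessian}
As in \cite{DGHM}, set
$$
p''_{\lambda,\delta}=p''+\delta\sum_{j=1}^g\sum_{|m|\le d-1}m^Th_j^2m
+\lambda\,(p')^Tp' .
$$
The {\bf relaxed Hessian is positive} at $(X,v)\in\gtupn\times\RR^n$ if
every $\delta>0$ admits a $\lambda>0$ such that
$\langle p''_{\lambda,\delta}(X)[H]v,v\rangle\ge0$ for all $H\in\gtupn$.

\begin{theorem}
\label{thm:relax}
Suppose that $r(X)v\ne0$ for every nonzero $r\in\RRx$ of degree less than
$d$. If $g=1$, suppose also that $n>2d-3$. If the relaxed Hessian of $p$
is positive at $(X,v)$, then $d\le2$ and $Q(p_2)\succeq0$. In particular,
$\sm(p'')=0$ and $p$ is matrix convex.
\end{theorem}

\begin{proof}
See subsection \ref{sec:pfrelax}.
\end{proof}

This contains \cite[Theorem 1.4]{DGHM}, which assumes for every $g$ that
$n>\frac12g\widetilde\nu(\widetilde\nu-1)$, where
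$\widetilde\nu=1+g+\dots+g^{d-1}$. Indeed, for $g=1$ that bound is
$\frac12d(d-1)$, which is at least $2d-3$ because $(d-2)(d-3)\ge0$.

\subsection{The Hankel form}
\label{sec:hankel}
Give $\RRx$ the inner product in which the words are orthonormal, and let
$\cA$ be the space of polynomials without constant term. The
{\bf Hankel form} of $p$ is the symmetric bilinear form
$$
B(a,b)=\langle p,\,a^Tb\rangle,\qquad a,b\in\cA .
$$
For words, $B(a,b)=c_{a^Tb}$. A unit vector $u$, with
$\varphi=\sum u_jx_j$, determines the hyperplane
$$
\cN_u=\{a\in\cA:\ \langle a,\varphi\rangle=0\}.
$$
Theorem \ref{thm:main} will be proved through the implications
$$
\sm(p'')\le1\ \Longrightarrow\ B\succeq0\text{ on some }\cN_u\
\Longrightarrow\ \eqref{eq:form},\eqref{eq:E}\ \Longrightarrow\
\sm(p'')\le1 .
$$

Up to a factor $2$ and the indexing, the matrix of $B$ is the scalar
middle matrix $Z(0)$, and Lemma \ref{lem:gram} below is the easy half of
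the result of \cite{DHM07} that $\sm(p'')$ counts the negative
eigenvalues of $Z(0)$. Pascoe and Tully-Doyle \cite[Lemma 4.3]{PT} show
that the same Hankel matrix is positive semidefinite for matrix convex
power series. Bounding the degree by means of zeros on the diagonal is
the standard argument in the convex case \cite{HM04}. Compressions by $P$
appear in \cite[Lemmas 4.1 and 4.6]{DGHM}, once the degree and rank
bounds are in hand.

The saving here has two sources. We obtain $u$ and the positivity on
$\cN_u$ first, in any degree, from the familiar fact that a Lorentzian
form is semidefinite on each hyperplane tangent to its light cone. The
degree bound and the factorizations then follow at once. For the
converse, an explicit identity replaces the polynomial congruence.

\section{Basic Identities}
\label{sec:ident}

\subsection{Orthogonal changes of variables}
\label{sec:change}
Given a unit vector $u$, choose an orthogonal matrix $O$ with $Ou=e_1$.
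Regard $x$ and $h$ as columns and pass to the variables $Ox$ and $Oh$.
This does not affect the involution, the Hessian, or degrees in $h$. The
new words of length $k$ are obtained from the old ones by the orthogonal
matrix $O^{\otimes k}$. Hence the inner product, and with it $B$ and
$\cN_u$, are unchanged. The matrices $Q(\cdot)$ and $P$ are conjugated by
$O$, so $E$ is conjugated by $O\oplus O$. Therefore, once $u$ is given,
we may assume that $\varphi=x_1$ and $P=\operatorname{diag}(0,1,\dots,1)$.

\subsection{Comparing coefficients}

\begin{lemma}
\label{lem:gram}
If \eqref{eq:sds} holds with $\sigma_-\le1$, then there are linear maps
$\alpha:\cA\to\RR^{\sigma_+}$ and $\beta:\cA\to\RR$, with $\beta=0$ when
$\sigma_-=0$, such that
\begin{equation}
\label{eq:gram}
2B(a,b)=\langle\alpha(a),\alpha(b)\rangle-\beta(a)\beta(b),
\qquad a,b\in\cA .
\end{equation}
\end{lemma}

\begin{proof}
For $f$ homogeneous of degree one in $h$, define a linear functional
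$\widehat f$ on $\cA$ by letting $\widehat f(x_jb)$ be the coefficient of
$h_jb$ in $f$, for each word $b$ in $x$. Let $a,b$ be words in $x$. The
word $a^Th_ih_jb$ can be cut into two pieces containing one $h$ each only
between $h_i$ and $h_j$. So its coefficient in $f^Tf$ is
$\widehat f(x_ia)\widehat f(x_jb)$. By \eqref{eq:hess}, its coefficient
in $p''$ is $2B(x_ia,x_jb)$. Thus \eqref{eq:gram} holds with
$\alpha=(\widehat{f_k^+})_k$ and $\beta=\widehat{f_1^-}$.
\end{proof}

\section{Classifying $p$ with $\sm(p'')\le1$}
\label{sec:class}

\subsection{A positive hyperplane}

\begin{lemma}
\label{lem:plane}
If $\sm(p'')\le1$, then $B\succeq0$ on $\cN_u$ for some unit vector $u$.
If $\sm(p'')=0$, then $d\le2$.
\end{lemma}

\begin{proof}
Take $\alpha$ and $\beta$ from Lemma \ref{lem:gram}. If $d\le2$, choose
$u$ so that $\beta$ vanishes on the linear forms orthogonal to $\varphi$.
For $a\in\cN_u$ we then have
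$2B(a,a)=2B(a_1,a_1)=\|\alpha(a_1)\|^2\ge0$.

If $d\ge3$, choose a word $w$ of length $d-1$ for which
$(c_{x_1w},\dots,c_{x_gw})$ is nonzero, and write this vector as $\rho u$
with $\rho>0$ and $\|u\|=1$. Since $p$ has no words longer than $d$,
$$
B(a,w)=\rho\,\langle a,\varphi\rangle,\qquad a\in\cA .
$$
So $B(\cdot,w)$ is nonzero and vanishes on $\cN_u$. In particular
$B(w,w)=0$, because $|w|\ge2$. Now $\beta(w)\ne0$: otherwise
\eqref{eq:gram} would give $\alpha(w)=0$ and then $B(\cdot,w)=0$. This
rules out $\sm(p'')=0$. Given $a\in\cN_u$, choose $t\in\RR$ with
$\beta(a+tw)=0$. Then
\[
2B(a,a)=2B(a+tw,a+tw)=\|\alpha(a+tw)\|^2\ge0 .\qedhere
\]
\end{proof}

\subsection{The form of $p$}

\begin{lemma}
\label{lem:form}
If $B\succeq0$ on $\cN_u$, then \eqref{eq:form} and \eqref{eq:E} hold.
\end{lemma}

\begin{proof}
Assume $\varphi=x_1$. Then $\cN_u$ is spanned by the set $\cW$ of
nonempty words other than $x_1$, and the Cauchy--Schwarz inequality gives
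\begin{equation}
\label{eq:cs}
c_{b^Tb}=0\ \Longrightarrow\ c_{a^Tb}=0\qquad(a,b\in\cW).
\end{equation}
We apply this three times.
\begin{enumerate}
\item If $d\ge5$, every word of length $d$ is $a^Tb$ with $|a|=2$ and
$2|b|>d$, so its coefficient is zero. This is absurd, and hence $d\le4$.
\item Take $|b|=3$ and $a=x_j$ with $j\ne1$. It follows that every word
of $p_4$ begins with $x_1$. By symmetry it also ends with $x_1$.
\item Take $b=x_ix_k$ and $a=x_j$ with $j,k\ne1$. By (2), $c_{b^Tb}=0$.
It follows that every word of $p_3$ begins or ends with $x_1$.
\end{enumerate}
Consequently $p_4=x_1f_0x_1$ and $p_3=x_1q+q^Tx_1$, where
$$
Q(f_0)_{ik}=c_{x_1x_ix_kx_1},\qquad
Q(q)_{ik}=\begin{cases}c_{x_1x_ix_k}&\text{if }k\ne1,\\
\frac12c_{x_1x_ix_1}&\text{if }k=1.\end{cases}
$$
The first row and column of $E$ are zero. The rest of $E$ is the Gram
matrix of $B$ on the words $x_2,\dots,x_g,\ x_1x_1,\dots,x_gx_1$, all of
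which lie in $\cW$. So $E\succeq0$.
\end{proof}

\subsection{The converse}

\begin{lemma}
\label{lem:conv}
If \eqref{eq:form} and \eqref{eq:E} hold, then $\sm(p'')\le1$.
\end{lemma}

\begin{proof}
Assume $\varphi=x_1$ and put
$\xi=\operatorname{col}(h_1,\dots,h_g,\ h_1x_1,\dots,h_gx_1)$. Collect
the terms of $\frac12p''$ that neither begin nor end with $h_1$. To
produce such a term, the outer factors $\varphi$ in \eqref{eq:form} must
be left undifferentiated. These terms therefore add up to
\begin{multline*}
\sum_{i,k\ne1}Q(p_2)_{ik}\,h_ih_k
+\sum_i\sum_{k\ne1}Q(q)_{ik}\,(x_1h_ih_k+h_kh_ix_1)\\
+\sum_{i,k}Q(f_0)_{ik}\,x_1h_ih_kx_1\ =\ \xi^TE\xi .
\end{multline*}
The remainder $R=\frac12p''-\xi^TE\xi$ is symmetric, and each of its
words begins or ends with $h_1$. Let $h_1G$ be the sum of the terms of
$R$ that begin with $h_1$, those that also end with $h_1$ being halved.
Then $R=h_1G+G^Th_1$, and $G$ is homogeneous of degree one in $h$. Hence
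$$
p''=2\,\xi^TE\xi+(G+h_1)^T(G+h_1)-(G-h_1)^T(G-h_1).
$$
The first term is the sum of the squares $f^Tf$ of the entries $f$ of
$(2E)^{1/2}\xi$. So this is a representation \eqref{eq:sds} with one
negative square.
\end{proof}

\begin{exam}
For $g=1$ and $p=x^4$, the proof gives $\xi^TE\xi=xh^2x$ and
$G=hx^2+xhx+\frac12x^2h$.
\end{exam}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pfmain}
The first assertion is Lemmas \ref{lem:plane}--\ref{lem:conv}. If $d=3$,
then $\varphi f_0\varphi=p_4=0$, so $f_0=0$. Now $E\succeq0$ forces
$Q(q)P=0$. Thus $Q(q)=yu^T$ with $y=Q(q)u$, which says that
$q=f_1\varphi$ with $f_1=\sum y_ix_i$.

If $\sm(p'')=0$, then $d\le2$ by Lemma \ref{lem:plane}. So
$2p_2(h)=p''$ is a sum of squares, and $p_2(X)\succeq0$ for all $X$.
Conversely, suppose that $d\le2$ and $p_2(X)\succeq0$ for all $X$. Taking
$n=1$ shows that $Q(p_2)\succeq0$. Hence $p''=2p_2(h)$ is a sum of
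squares of linear forms in $h$. \qed

\section{The Relaxed Hessian}
\label{sec:relax}

As in \cite{DGHM,DHM11}, the argument is a dimension count. In place of
the congruences and the CHSY Lemma we use the following elementary
interpolation.

\smallskip
\noindent$(*)$\quad {\it If $M$ is a subspace of $\RR^n$ and $y\notin M$,
then there are symmetric matrices $K_z$, depending linearly on
$z\in M^\perp$, with $K_zM=0$ and $K_zy=z$.}
\smallskip

\noindent Indeed, choose $e\in M^\perp$ with $\langle e,y\rangle=1$ and
put $K_z=ze^T+ez^T-\langle z,y\rangle ee^T$.

Theorem \ref{thm:relax} is trivial for $d\le1$, so assume its hypotheses
with $d\ge2$. Put
$$
M_k=\operatorname{span}\{m(X)v:\ |m|\le k\},\qquad M_{-1}=\{0\}.
$$
The vectors $m(X)v$ with $|m|\le d-1$ are linearly independent. So for
$0\le k\le d-1$ we have $\dim M_k=1+g+\dots+g^k$, and
$r(X)v\notin M_{k-1}$ for every nonzero homogeneous $r$ of degree $k$.
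By \eqref{eq:hess}, $\langle p''(X)[H]v,v\rangle=2\,\Omega(H,H)$, where
\begin{equation}
\label{eq:Omega}
\Omega(H,K)=\sum_{a,m,b}\ \sum_{i,j}c_{a^Tx_imx_jb}\,
\big\langle m(X)K_jb(X)v,\ H_ia(X)v\big\rangle .
\end{equation}
This is a symmetric bilinear form on $\gtupn$, and only terms with
$|a|+|m|+|b|\le d-2$ contribute to it.

\subsection{A positive subspace}

\begin{lemma}
\label{lem:pos}
If $p'(X)[H]v\perp M_{d-2}$, then $\Omega(H,H)\ge0$.
\end{lemma}

\begin{proof}
If $p'(X)[H]v=0$, the term with $\lambda$ in the relaxed Hessian
contributes nothing, and we let $\delta\to0$. In general, choose $j$ with
$r=\sum_{|b|=d-1}c_{x_jb}\,b\ne0$. By $(*)$ there is a symmetric matrix
$K$ with $KM_{d-2}=0$ and $Kr(X)v=-p'(X)[H]v$. Adding $K$ to $H_j$ leaves
$\Omega(H,H)$ unchanged, and it adds $Kr(X)v$ to
$$
p'(X)[H]v=\sum_{a,b,i}c_{ax_ib}\,a(X)H_ib(X)v .
$$
This reduces the lemma to the first case.
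\end{proof}

\subsection{A negative subspace}

\begin{lemma}
\label{lem:neg}
If $d\ge3$, or if $d=2$ and $Q(p_2)\not\succeq0$, then $\Omega$ is
negative definite on a subspace of dimension $n-\dim M_{d-3}$.
\end{lemma}

\begin{proof}
Since $v\ne0$, $(*)$ provides symmetric matrices $L_z$, linear in
$z\in\RR^n$, with $L_zv=z$. If $d=2$, choose $\eta\in\RR^g$ with
$\eta^TQ(p_2)\eta=-1$. The tuples $H=(\eta_1L_z,\dots,\eta_gL_z)$ then
satisfy $\Omega(H,H)=-\|z\|^2$.

If $d\ge3$, choose $i,j$ with $s=\sum_{|b|=d-2}c_{x_ix_jb}\,b\ne0$, and
apply $(*)$ with $M=M_{d-3}$ and $y=s(X)v$. For $z\in M_{d-3}^\perp$, let
$H^z$ be the tuple with $L_z$ in position $i$, and let $K^z$ be the tuple
with $K_z$ in position $j$, all other entries being zero. Since
$K_zM_{d-3}=0$, only the terms of \eqref{eq:Omega} with $|b|=d-2$ and
$a,m$ empty survive in $\Omega(\cdot,K^z)$. Therefore
$$
\Omega(H^z,K^z)=\langle K_zs(X)v,L_zv\rangle=\|z\|^2,
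\qquad \Omega(K^z,K^z)=0,
$$
the latter because $K_zv=0$. So for large $t$ the quadratic form
$$
z\mapsto\Omega(H^z-tK^z,H^z-tK^z)=\Omega(H^z,H^z)-2t\|z\|^2
$$
is negative definite on $M_{d-3}^\perp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relax}}
\label{sec:pfrelax}
By Lemma \ref{lem:pos}, $\Omega\succeq0$ on a subspace of codimension at
most $\dim M_{d-2}$. Unless $d=2$ and $Q(p_2)\succeq0$,
Lemma \ref{lem:neg} therefore gives
$$
n\le\dim M_{d-2}+\dim M_{d-3}.
$$
For $g=1$ this reads $n\le2d-3$, contrary to hypothesis. For $g\ge2$ it
contradicts
$$
n\ge\dim M_{d-1}=1+g\dim M_{d-2}>2\dim M_{d-2}.
$$
Hence $d=2$ and $Q(p_2)\succeq0$. Then $p''=2p_2(h)$ is a sum of squares,
and so $p$ is matrix convex. \qed

\begin{rem}
Theorem 1.5 of \cite{DGHM} follows as well. It replaces the hypotheses on
$r(X)v$ and $n$ by the assumption that the families
$(H_jm(X)v)_{j,\,|m|\le d-1}$, for $H\in\gtupn$, form a subspace of
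codimension less than $n$ in $\RR^{ng\widetilde\nu}$. A relation
$r(X)v=0$ with $r\ne0$ of degree less than $d$ would impose the $n$
independent equations $H_1r(X)v=0$ on this subspace, so there is no such
relation. For $g=1$ the equations
$\langle HX^kv,X^\ell v\rangle=\langle HX^\ell v,X^kv\rangle$,
$0\le k<\ell\le d-1$, are then independent. Hence
$n>\frac12d(d-1)\ge2d-3$, and Theorem \ref{thm:relax} applies.
\end{rem}

\end{document}
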